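# A short proof of the Lorentz Bellman formula for dyadic-like maximal operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Melas and Nikolidakis found the supremum of $\|M\phi\|_{p,q}$, for the maximal operator of any tree, when $\int\phi$ and $\|\phi\|_{p,q}$ are prescribed. We give a short, self-contained proof for all $1<p,q<\infty$, including the exact domain. The upper bound follows from Hölder's inequality and Tonelli's theorem. Sharpness follows from a one-step self-improvement argument, which replaces the usual construction on an infinite subtree. The symmetrization principle and the weak-type formulas of the same paper follow as corollaries.

## 1. The theorem and its history

Let $(X,\mu)$ be a nonatomic probability space. A *tree* is a sequence of finite measurable partitions $\mathcal T_0=\{X\},\mathcal T_1,\mathcal T_2,\dots$ into sets of positive measure, each refining the previous one, such that $\max_{I\in\mathcal T_n}\mu(I)\to0$. The members of these partitions are called *nodes*. Every tree in the sense of [MN] has this form after a null set is discarded. The dyadic subcubes of a unit cube are the basic example. Put
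$$
M\phi(x)=\sup\Big\{\frac1{\mu(I)}\int_I|\phi|\,d\mu:\ I\text{ a node},\ x\in I\Big\}.
$$

Let $\phi^*(t)=\inf\{\lambda\ge0:\mu(|\phi|>\lambda)\le t\}$, $0<t<1$, be the decreasing rearrangement. Fix $1<p,q<\infty$, with conjugate exponents $p',q'$, and write
$$
N(g)=\int_0^1g(t)^q\,t^{q/p-1}\,dt,\qquad \|\phi\|_{p,q}^q=N(\phi^*),\qquad \delta=\frac{p'}{q'}.
$$
The function $H_q(z)=qz^{q-1}-(q-1)z^q$ decreases strictly from $1$ to $0$ on $[1,q']$. Let $\omega_q:[0,1]\to[1,q']$ be its inverse.

For $f,F>0$, call $\phi\ge0$ *admissible* if $\int\phi\,d\mu=f$ and $\|\phi\|_{p,q}^q=F$. The main theorem of [MN], Theorem 4 there, is the following.

**Theorem.** *Admissible functions exist if and only if*
$$
\frac{f^q}{F}\le
\begin{cases}\delta^{q-1},&p\le q,\\ q/p,&q<p.\end{cases}\tag{1}
$$
*In that case, for every tree,*
$$
\sup_{\phi\text{ admissible}}\|M\phi\|_{p,q}^q
=\delta^q\,\omega_q\Big(\frac{f^q}{\delta^{q-1}F}\Big)^qF.\tag{2}
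$$

### Previous proofs

The case $p=q$ is due to Melas [M]. Slavin, Stokolos and Vasyunin [SSV] obtained it from a Monge–Ampère equation. Nikolidakis and Melas [NM1] gave a short proof of the upper bound in that case.

For general $p,q$, the simplest complete proof I know is the one in [MN]. It has two parts.

1. A symmetrization principle, due to Nikolidakis [N] and reproved more simply in [MN], reduces the problem to the Hardy operator. A lemma from [M] selects, in each node, disjoint subnodes filling an exactly prescribed proportion. These generate an infinite ranked subtree. One distributes the function over its layers, computes averages by summing over ranks, and takes a limit of Riemann-type sums. The same construction is used in [NM2].
2. The one-dimensional problem is solved by integration by parts, Young's inequality with a parameter, truncation, and a minimization taken from [M]. The cases $p\le q$ and $q<p$ are then treated separately, the second with Chebyshev's inequality.

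The weighted extension in [MNC] follows the same scheme. Osękowski and Rapicki [OR] solve a different problem, the norm of $M$ from $L^{p,q_1}$ to $L^{p,q_2}$ for $p\le q_1<q_2$.

### What is new

The contribution is a simpler proof of both parts.

* **Lemma 2 replaces the construction in part 1.** It gives a pointwise lower bound for $M$ by a shifted Hardy operator, with one change of variable serving all decreasing functions. Its proof uses finitely many nodes and two affine maps at each step. It needs no exact proportions, ranks, series or Riemann sums.
* **Part 2 needs no integration by parts, truncation or minimization.** The domain (1) comes out of the upper bound itself, so one argument covers $p\le q$ and $q<p$.

Several ingredients are old. Lemma 1 is classical and also appears in [MN]. For martingales it is due to Blackwell and Dubins [BD], and its sharpness to Dubins and Gilat [DG]. The idea of placing rescaled copies of a function in subnodes underlies [M, N, MN], and the extremal power function is that of [MN]. Lemma 3 is a reparametrization of inequality (4.1) of [MN]. We prove it by the classical Schur test; see [PS] for a closely related treatment of Hardy's inequality.

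Apart from basic integration theory, we use only the standard fact that a nonatomic probability space carries a random variable uniformly distributed on $(0,1)$.

## 2. Comparison with the Hardy operator

Let $\mathcal D$ be the set of nonincreasing functions $g:(0,\infty)\to[0,\infty)$ that are integrable on $(0,1)$. Functions given only on $(0,1)$ are extended by zero. Put
$$
Ag(t)=\frac1t\int_0^tg(u)\,du.
$$
For $g\in\mathcal D$, the function $Ag$ is continuous and nonincreasing, and $Ag\ge g$.

**Lemma 1.** *If $\phi\ge0$ is integrable, then $(M\phi)^*\le A\phi^*$ on $(0,1)$.*

*Proof.* Let $0\le\lambda<(M\phi)^*(t)$. The set $E=\{M\phi>\lambda\}$ has measure greater than $t$. It is the disjoint union of the maximal nodes on which the average of $\phi$ exceeds $\lambda$. Since $(\phi\mathbf 1_E)^*\le\phi^*\mathbf 1_{(0,\mu(E))}$,
$$
\lambda\le\frac1{\mu(E)}\int_E\phi\,d\mu\le A\phi^*(\mu(E))\le A\phi^*(t).\qquad\square
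$$

**Lemma 2.** *For every $\varepsilon>0$ there is a uniformly distributed $U:X\to(0,1)$ such that*
$$
M(g\circ U)(x)\ge Ag\big(U(x)+\varepsilon\big)\qquad\text{for all }x\in X,\ g\in\mathcal D.
$$

*Proof.* Let $M_I$ be the maximal operator formed with the nodes contained in $I$. Call $a\in(0,1]$ *good* if every node $I$ carries a function $U_I:I\to(0,1)$, uniformly distributed with respect to $\mu/\mu(I)$, such that
$$
M_I(g\circ U_I)\ge Ag(U_I+a)\quad\text{on }I,\qquad\text{for all }g\in\mathcal D.
$$
For any uniformly distributed $U$ on $I$, averaging over $I$ itself gives
$$
M_I(g\circ U)\ge Ag(1).\tag{3}
$$
Hence $1$ is good. We show that **if $a$ is good, then so is $a-a^2/3$.** This suffices, because the iterates of this map, starting from $1$, decrease to $0$.

Fix a node $I$ and partition it into finitely many nodes $J$ with $\mu(J)\le\frac a3\mu(I)$. Mark them one at a time until the marked proportion $s$ of $I$ first reaches $a/3$. Then $a/3\le s\le2a/3$. With the functions $U_J$ given by the goodness of $a$, define
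$$
U=\begin{cases}1-sU_J&\text{on each marked }J,\\(1-s)U_J&\text{on each unmarked }J.\end{cases}
$$
Thus $U$ is uniform on $(1-s,1)$ with probability $s$, and uniform on $(0,1-s)$ with probability $1-s$. So it is uniform on $(0,1)$.

On a marked node we have $U+s\ge1$, so (3) gives
$$
M_I(g\circ U)\ge Ag(U+s).
$$
On an unmarked node $J$ we have $g\circ U=\tilde g\circ U_J$, where $\tilde g(t)=g((1-s)t)$ belongs to $\mathcal D$. Since $A\tilde g(t)=Ag((1-s)t)$,
$$
M_I(g\circ U)\ge M_J(\tilde g\circ U_J)\ge A\tilde g(U_J+a)=Ag\big(U+(1-s)a\big).
$$
Both shifts, $s$ and $(1-s)a$, are at most $a-a^2/3$. As $Ag$ is nonincreasing, $a-a^2/3$ is good. $\square$

Let $g\in\mathcal D$ be right-continuous and put $\phi_\varepsilon=g\circ U$. Taking rearrangements in Lemma 2 gives
$$
\phi_\varepsilon^*(t)=g(t),\qquad (M\phi_\varepsilon)^*(t)\ge Ag(t+\varepsilon)\qquad(0<t<1).\tag{4}
$$

## 3. A Hardy inequality

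**Lemma 3.** *Let $c\ge\delta$, so that $\kappa:=\dfrac q{p'}-\dfrac{q-1}c\ge0$. For every $g\in\mathcal D$,*
$$
\Big(\int_0^1g\Big)^q+\kappa\,N(Ag)\le c^{q-1}N(g).
$$
*When $c=\delta$ we have $\kappa=0$, and the second term is omitted.*

*Proof.* Hölder's inequality with the weight $u^{1/c-1}$ gives
$$
\Big(\int_0^tg\Big)^q\le\big(c\,t^{1/c}\big)^{q-1}\int_0^tg(u)^q\,u^{(q-1)(1-1/c)}\,du.
$$
The last exponent equals $\kappa+q/p-1$. Write $d\nu=g(u)^qu^{q/p-1}\,du$ and multiply by $t^{-q/p'}$ to get
$$
t^{q/p}\,Ag(t)^q\le c^{q-1}\int_0^t(u/t)^\kappa\,d\nu(u).
$$
We use this twice: at $t=1$, and integrated over $(0,1)$ against $\kappa\,dt/t$. By Tonelli's theorem the results are
$$
\Big(\int_0^1g\Big)^q\le c^{q-1}\int_0^1u^\kappa\,d\nu,
\qquad
\kappa\,N(Ag)\le c^{q-1}\int_0^1(1-u^\kappa)\,d\nu.
$$
Their sum is the assertion. $\square$

## 4. Proof of the theorem

With $\kappa=\kappa(c)$ as in Lemma 3, put
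$$
P(c)=c^{q-1}-\kappa c^q=q\,c^{q-1}\Big(1-\frac c{p'}\Big)=\delta^{q-1}H_q(c/\delta).
$$
On $[\delta,p']$ this function decreases strictly from $\delta^{q-1}$ to $0$. Also $P(1)=q/p$, and $\delta\ge1$ exactly when $p\le q$. So (1) says that
$$
f^q/F=P(b)\quad\text{for some } b\in[\delta,p')\text{ with }b\ge1,\tag{5}
$$
and (2) says that the supremum equals $b^qF$.

**Upper bound and necessity of (5).** Let $\phi$ be admissible and let $g=\phi^*$. Lemma 3 with $c=\delta$ gives $f^q/F\le P(\delta)$. Hence $f^q/F=P(b)$ for a unique $b\in[\delta,p')$. For $b<c<p'$ we have $\kappa>0$, and Lemma 3 gives
$$
\kappa\,N(Ag)\le\big(c^{q-1}-P(b)\big)F\le\big(c^{q-1}-P(c)\big)F=\kappa\,c^qF.
$$
Cancel $\kappa$ and let $c\downarrow b$. By Lemma 1,
$$
\|M\phi\|_{p,q}^q\le N(Ag)\le b^qF.
$$
Since $F=N(g)\le N(Ag)$, we also get $b\ge1$.

**Sharpness and sufficiency of (5).** Given $b$ as in (5), let $g(t)=(f/b)\,t^{1/b-1}$. It belongs to $\mathcal D$ because $b\ge1$. Since $b<p'$, direct integration gives
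$$
\int_0^1g=f,\qquad Ag=bg,\qquad N(g)=\frac{(f/b)^q}{q/b-q/p'}=\frac{f^q}{P(b)}=F.
$$
The functions $\phi_\varepsilon$ of (4) are therefore admissible. By monotone convergence,
$$
\|M\phi_\varepsilon\|_{p,q}^q\ge N\big(Ag(\cdot+\varepsilon)\big)\longrightarrow N(Ag)=b^qF\qquad(\varepsilon\downarrow0).\qquad\blacksquare
$$

## 5. The other theorems of [MN]

The proof of the main theorem is complete. The remaining results of [MN] follow from Lemma 1 and (4). Below, $G:[0,\infty)\to[0,\infty)$ is nondecreasing, $h\ge0$ is measurable, and $0<k\le1$.

**Symmetrization ([MN, Theorem 1]).** *For every right-continuous $g\in\mathcal D$,*
$$
\sup_{\phi^*=g\text{ on }(0,1)}\ \int_0^kG\big((M\phi)^*(t)\big)h(t)\,dt=\int_0^kG(Ag(t))\,h(t)\,dt.\tag{6}
$$

*Proof.* Lemma 1 gives "$\le$". The function $G\circ Ag$ is monotone, so it is continuous outside a countable set. Hence $G(Ag(t+\varepsilon))\uparrow G(Ag(t))$ for almost every $t$ as $\varepsilon\downarrow0$. Now (4) and monotone convergence give "$\ge$". $\square$

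**Weak-type constraints ([MN, Proposition 1 and Theorem 2]).** *Let $R$ be positive, continuous, nonincreasing and integrable on $(0,1]$, and let $0<f\le\int_0^1R$. Put $S(t)=\min(AR(t),f/t)$. Then*
$$
\sup\Big\{\int_0^kG\big((M\phi)^*\big)h\,dt:\ \phi\ge0,\ \int\phi\,d\mu=f,\ \phi^*\le R\Big\}=\int_0^kG(S)\,h\,dt.\tag{7}
$$

*Proof.* The constraints give $A\phi^*\le S$. Equality holds when $\phi^*=R\mathbf 1_{(0,\sigma)}$, where $\int_0^\sigma R=f$. Apply (6). $\square$

Theorem 2 of [MN], with the normalization used in its proof, is the case $R(t)=\min_j(F_j/t)^{1/p_j}$. For this $R$, the condition $\phi^*\le R$ means that $\|\phi\|_{p_j,\infty}^{p_j}:=\sup_t t\,\phi^*(t)^{p_j}\le F_j$ for every $j$.

**The $L^{p,\infty}\to L^{q,r}$ formula ([MN, Theorem 3]).** *Let $1<q<p$, $r>0$, $0<f\le p'F^{1/p}$ and $L\ge f$. Put $\Lambda=(p')^{p'}(F/f)^{1/(p-1)}$. The supremum of $\|\max(M\phi,L)\|_{q,r}^r$ over all $\phi\ge0$ with $\int\phi\,d\mu=f$ and $\|\phi\|_{p,\infty}^p=F$ equals*
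$$
\begin{cases}
\dfrac qr\Big[L^r+q'f^{r/q}\Big(\dfrac{p-1}{p-q}\,\Lambda^{r/q'}-L^{r/q'}\Big)\Big],&L\le\Lambda,\\[3mm]
\dfrac qr\Big[L^r+\dfrac q{p-q}\,(p')^{pr/q}F^{r/q}L^{r(1-p/q)}\Big],&L\ge\Lambda.
\end{cases}
$$

*Proof.* In (7) take $R(t)=(F/t)^{1/p}$, $G(x)=\max(x,L)^r$, $h(t)=t^{r/q-1}$ and $k=1$. Functions with the extremal rearrangement $R\mathbf 1_{(0,\sigma)}$ satisfy $\|\phi\|_{p,\infty}^p=F$ exactly. By the layer-cake formula, the right side of (7) is
$$
\frac qrL^r+q\int_L^\infty\lambda^{r-1}\min\Big(\frac f\lambda,\ \frac{(p')^pF}{\lambda^p}\Big)^{r/q}d\lambda.
$$
The first entry of the minimum is the smaller one exactly when $\lambda\le\Lambda$. Integrating the two powers gives the formula. $\square$

The arXiv version of [MN] prints $L^r$ in place of $\frac qrL^r$ in the second case. The factor $q/r$ is needed for the two cases to agree at $L=\Lambda$.
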